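\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\rbb}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Hs}{\mathcal{H}_{-s}}
\newcommand{\Hsdot}{\dot{\mathcal{H}}_{-s}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\xbar}{\overline{x}}
\newcommand{\vbar}{\overline{v}}
\newcommand{\f}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Pathwise limits of a Generalized Langevin Equation]{A pathwise proof of the small-mass and white-noise limits of an infinite dimensional Generalized Langevin Equation}
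\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of H.~D.~Nguyen's theorems on the small-mass limit and the white-noise limit of the Generalized Langevin Equation with power-law memory. Once the equation is integrated in time, both limits follow from Gronwall's inequality and the fact that the exponential averages of a continuous function converge to it uniformly. The argument is carried out for a fixed sample path and uses no stochastic calculus. It yields almost sure convergence in both limits. It also extends the $L^q$ convergence in the white-noise limit from $q<2$ to every finite $q$, and from memory exponents $\alpha>2$ to the whole diffusive regime.
\end{abstract}

\maketitle

\section{Introduction}

A particle of mass $m>0$ in a viscoelastic fluid feels a drag that depends on its past. In a potential $\Phi$, its position and velocity are modeled by the Generalized Langevin Equation (GLE)
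\begin{equation}\label{eqn:GLE}
\begin{aligned}
\dot x(t)&=v(t),\\
m\,\dot v(t)&=-\gamma v(t)-\Phi'(x(t))-\int_{-\infty}^t K(t-r)v(r)\,dr+F(t)+\sqrt{2\gamma}\,\dot W_0(t).
\end{aligned}
\end{equation}
Here $\gamma>0$ is the instantaneous friction, $W_0$ is a Brownian motion, and $F$ is a centered stationary Gaussian force whose covariance is the memory kernel $K$ \cite{kubo}. We work with the kernels of \cite{ghmn,nguyen},
\begin{equation}\label{eqn:K}
K(t)=\sum_{k\geq1}c_ke^{-\lambda_kt},\qquad c_k=k^{-1-\alpha\beta},\quad \lambda_k=k^{-\beta},\qquad \alpha,\beta>0,
\end{equation}
which decay like $t^{-\alpha}$. Replacing $K(t)$ by $\epsilon^{-1}K(t/\epsilon)$, $\epsilon>0$, and assigning one auxiliary variable to each exponential leads to the Markovian system
\begin{equation}\label{eqn:Markov}
\begin{aligned}
dx&=v\,dt,\\
m\,dv&=\Big(-\gamma v-\Phi'(x)-\sum_{k\geq1}\sqrt{\frac{c_k}{\epsilon}}\,z_k\Big)dt+\sqrt{2\gamma}\,dW_0,\\
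dz_k&=\Big(-\frac{\lambda_k}{\epsilon}z_k+\sqrt{\frac{c_k}{\epsilon}}\,v\Big)dt+\sqrt{\frac{2\lambda_k}{\epsilon}}\,dW_k,\qquad k\geq1,
\end{aligned}
\end{equation}
where $W_0,W_1,\dots$ are independent standard Brownian motions.

Nguyen \cite{nguyen} identified two limits of \eqref{eqn:Markov} for forces $\Phi'$ that need not be globally Lipschitz. The purpose of this note is to give an elementary proof of all three convergence theorems of that paper.

The first limit is $m\to0$ with $\epsilon=1$, the Smoluchowski--Kramers approximation. Without memory, Nelson \cite[Chapter 10]{nelson} proved almost sure convergence for globally Lipschitz forces by a pathwise argument. Later work covers multiplicative noise \cite{freidlin}, state-dependent friction \cite{hmvw}, unbounded coefficients \cite{hhv} and memory \cite{lwl,shiwang}. The proof in \cite{nguyen} follows \cite{hmvw,hhv}. It cuts off the force, shows that the momentum $mv$ vanishes in every moment, and removes the cut-off by estimating exit times. Summing over $k$ requires a maximal inequality for Ornstein--Uhlenbeck processes with explicit dependence on their parameters, which is derived there from an estimate of Blount \cite{blount}.

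The second limit is $\epsilon\to0$ with $m$ fixed, in which the memory collapses to an extra friction and $F$ to a white noise. For finitely many modes this is due to Ottobre and Pavliotis \cite{op}. For \eqref{eqn:Markov}, convergence in probability is proved in \cite{nguyen} with the same tools as above and a moment bound uniform in $\epsilon$. Convergence in $L^q$, $q<2$, is obtained there under further hypotheses, from It\^o's formula and the Burkholder--Davis--Gundy inequality. The scheme of treating Lipschitz forces first and then removing that restriction has remained in use, for instance for singular potentials \cite{dn} and for a relativistic GLE \cite{bdn}. The latter paper obtains convergence of all moments for finitely many modes.

Our proof returns to Nelson's pathwise point of view. Its starting observation is that, in the integrated equations, both $m$ and $\epsilon$ act through the exponential average
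\begin{equation}\label{eqn:A}
A_\eta\f(t)=\int_0^t\eta e^{-\eta(t-r)}\f(r)\,dr,\qquad \eta>0,
\end{equation}
with $\eta=\gamma/m$ in one limit and $\eta=\lambda_k/\epsilon$ in the other. This operator does not increase the supremum norm, and it tends to the identity on continuous paths that start at zero. We use the first property on the error. We use the second only on paths that do not depend on the small parameter, namely the limiting solution and the $W_k$. As a result, the convergence of paths needs no a priori bound on the approximating solutions, no cut-off system and no estimate of an Ornstein--Uhlenbeck process. The sum over $k$ is handled by dominated convergence.

Several ingredients are borrowed. The change of variables $z_k\mapsto z_k-\sqrt{c_k}\,x$ is from \cite{nguyen}, and integrating the $z_k$-equation in time is the device of \cite{op}. Localizing around the limiting path is the idea of \cite{hhv}, used here in deterministic form. Removing the noise to obtain a random differential equation is classical \cite{doss,sussmann}. The energy in the proof of Theorem~\ref{thm:Lq} is a variant of the one in \cite[Proposition 4.1]{nguyen}, where only part of the noise is removed.

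Section~\ref{sec:results} contains the hypotheses and the statements. The small-mass limit is proved in Section~\ref{sec:zeromass} and the white-noise limit in Section~\ref{sec:whitenoise}. Section~\ref{sec:discussion} comments on the scope of the method. To keep the note self-contained, Appendix~\ref{sec:wellposed} shows that the solutions being compared exist.

\section{Summary of Results}\label{sec:results}

Our standing hypotheses are those of \cite{nguyen}. Statement numbers from that paper refer to its arXiv version.

\begin{assumption}\label{cond:Phi}
The potential $\Phi$ is smooth and non-negative, and $x^2\leq c(\Phi(x)+1)$ for some $c>0$ and all $x\in\rbb$.
\end{assumption}

\begin{assumption}\label{cond:param}
The exponents $\alpha,\beta>0$ and the parameter $s$ are in one of three regimes:
\begin{itemize}
\item[(D)] diffusive: $\alpha>1$ and $1<2s<(\alpha-1)\beta$;
\item[(SD)] subdiffusive: $\alpha<1$ and $1<2s<\alpha\beta$;
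\item[(C)] critical: $\alpha=1$ and $1<2s<\beta$.
\end{itemize}
\end{assumption}

The phase space of \eqref{eqn:Markov} is the Hilbert space $\Hs$ of sequences $X=(x,v,z_1,z_2,\dots)$ with
\[
\|X\|_{\Hs}^2=x^2+v^2+\sum_{k\geq1}k^{-2s}z_k^2<\infty .
\]
We write $\Hsdot$ for the same space without the $v$-coordinate. A \emph{solution} is an adapted process with continuous paths in the phase space that almost surely satisfies the equations in integral form. In each regime $2s<\alpha\beta$, so that
\begin{equation}\label{ineq:ck}
\sum_{k\geq1}c_kk^{2s}<\infty .
\end{equation}
By the Cauchy--Schwarz inequality, the series $\sum_k\sqrt{c_k}\,z_k(t)$ therefore converges absolutely and uniformly on bounded time intervals along any solution. In particular it may be integrated term by term.

Throughout, we fix $T>0$ and an initial condition $X_0=(x_0,v_0,z_1^0,z_2^0,\dots)\in\Hs$. For $\f\in C[0,T]$ we set
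\[
\|\f\|_t=\sup_{0\leq r\leq t}|\f(r)|,\qquad 0\leq t\leq T.
\]
Each solution is determined only up to a null set that depends on $m$ and $\epsilon$. For this reason almost sure limits are stated along sequences.

\subsection{Small-mass Limit}
The limiting system is the following equation in $\Hsdot$:
\begin{equation}\label{eqn:zeromass}
\begin{aligned}
\gamma\,du&=\Big(-\Phi'(u)-\sum_{k\geq1}\sqrt{c_k}\,\big(f_k+\sqrt{c_k}\,u\big)\Big)dt+\sqrt{2\gamma}\,dW_0,\\
df_k&=-\lambda_k\big(f_k+\sqrt{c_k}\,u\big)dt+\sqrt{2\lambda_k}\,dW_k,\qquad k\geq1,\\
u(0)&=x_0,\qquad f_k(0)=z_k^0-\sqrt{c_k}\,x_0 .
\end{aligned}
\end{equation}
Our first result contains \cite[Theorem 2.4]{nguyen}.

\begin{theorem}\label{thm:zeromass}
Let Assumptions~\ref{cond:Phi} and~\ref{cond:param} hold. Let $x_m$ be the position in the solution of \eqref{eqn:Markov} with $\epsilon=1$ started at $X_0$, and let $(u,f_1,f_2,\dots)$ solve \eqref{eqn:zeromass}. Then $\|x_m-u\|_T\to0$ almost surely along every sequence $m\to0$. In particular, for every $\xi>0$,
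\[
\lim_{m\to0}\Pb\big\{\|x_m-u\|_T>\xi\big\}=0 .
\]
\end{theorem}

\subsection{White-noise Limit}
Now fix $m>0$, assume (D), and put
\[
a_k=\frac{c_k}{\lambda_k}=k^{-1-(\alpha-1)\beta},\qquad \kappa=\sum_{k\geq1}a_k .
\]
Condition (D) says exactly that $\sum_ka_kk^{2s}$ and $\sum_kk^{-2s}$ are finite. Hence $\kappa<\infty$ and, by Cauchy--Schwarz,
\begin{equation}\label{ineq:ak}
\sum_{k\geq1}\sqrt{a_k}\,\big(1+|z_k^0|\big)<\infty .
\end{equation}
The limit is the Langevin equation with friction $\gamma+\kappa$,
\begin{equation}\label{eqn:whitenoise}
\begin{aligned}
du&=p\,dt,\\
m\,dp&=\big(-(\gamma+\kappa)p-\Phi'(u)\big)dt+\sqrt{2\gamma}\,dW_0-\sum_{k\geq1}\sqrt{2a_k}\,dW_k,\\
u(0)&=x_0,\qquad p(0)=v_0 .
\end{aligned}
\end{equation}
The next result contains \cite[Theorem 2.5]{nguyen}.

\begin{theorem}\label{thm:whitenoise}
Let Assumption~\ref{cond:Phi} and Condition (D) hold. Let $(x_\epsilon,v_\epsilon)$ be the position and velocity in the solution of \eqref{eqn:Markov} started at $X_0$, and let $(u,p)$ solve \eqref{eqn:whitenoise}. Then $\|x_\epsilon-u\|_T+\|v_\epsilon-p\|_T\to0$ almost surely along every sequence $\epsilon\to0$. In particular, for every $\xi>0$,
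\[
\lim_{\epsilon\to0}\Pb\big\{\|x_\epsilon-u\|_T+\|v_\epsilon-p\|_T>\xi\big\}=0 .
\]
\end{theorem}

For the convergence of moments we add the growth condition used in \cite{nguyen}.

\begin{assumption}\label{cond:growth}
For some $n,c>0$, we have $\Phi'(x)y\leq c\big(\Phi(x)+|y|^n+1\big)$ for all $x,y\in\rbb$.
\end{assumption}

\begin{theorem}\label{thm:Lq}
In the setting of Theorem~\ref{thm:whitenoise}, let Assumption~\ref{cond:growth} hold as well. Then for every $q\in[1,\infty)$,
\[
\lim_{\epsilon\to0}\E\big[\|x_\epsilon-u\|_T^q+\|v_\epsilon-p\|_T^q\big]=0 .
\]
\end{theorem}

This contains \cite[Theorem 2.8]{nguyen}, which is restricted to $q<2$ and assumes in addition that $\alpha>2$ and $(\alpha-2)\beta>1$.

\section{Zero-mass limit}\label{sec:zeromass}

We start with two deterministic facts that serve for both limits. Recall $A_\eta$ from \eqref{eqn:A}.

\begin{lemma}\label{lem:A}
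Let $\f\in C[0,T]$.
\begin{itemize}
\item[(a)] $y=A_\eta\f$ is the unique solution of $\eta^{-1}y'+y=\f$ with $y(0)=0$.
\item[(b)] $\|A_\eta\f\|_t\leq\|\f\|_t$ for all $t\in[0,T]$.
\item[(c)] If $\f(0)=0$, then $\|A_\eta\f-\f\|_T\to0$ as $\eta\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Duhamel's formula. If $\f$ is extended by zero to negative times, then
\[
A_\eta\f(t)=\int_0^\infty e^{-r}\f(t-r/\eta)\,dr,
\]
which gives (b). When $\f(0)=0$, the extension is bounded and uniformly continuous on $(-\infty,T]$. By dominated convergence,
\[
\|A_\eta\f-\f\|_T\leq\int_0^\infty e^{-r}\sup_{t\leq T}|\f(t-r/\eta)-\f(t)|\,dr\to0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:Gronwall}
Let $\f\in C[0,T]$ with $\f(0)=0$, and let $\delta,C\geq0$ satisfy $\delta e^{CT}<1$. Suppose that
\[
|\f(t)|\leq\delta+C\int_0^t\|\f\|_r\,dr\qquad\text{whenever }\|\f\|_t\leq1 .
\]
Then $\|\f\|_T\leq\delta e^{CT}$.
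\end{lemma}

\begin{proof}
Let $t_*$ be the largest $t\leq T$ with $\|\f\|_t\leq1$. The right-hand side of the hypothesis is non-decreasing in $t$, so it also bounds $\|\f\|_t$ for $t\leq t_*$. Gronwall's inequality gives $\|\f\|_{t_*}\leq\delta e^{CT}<1$. By continuity, $t_*=T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeromass}]
Fix a sequence $m\to0$ and a sample point at which all of the countably many solutions are continuous and satisfy their equations. We drop the index $m$ and write $\xbar=x-u$.

The function $d_k=z_k-\sqrt{c_k}\,x-f_k$ vanishes at $t=0$. Both $v$ and $W_k$ cancel from its equation, leaving $\lambda_k^{-1}d_k'+d_k=-\sqrt{c_k}\,\xbar$. By Lemma~\ref{lem:A}(a), $d_k=-\sqrt{c_k}\,A_{\lambda_k}\xbar$, that is,
\[
z_k-\big(f_k+\sqrt{c_k}\,u\big)=\sqrt{c_k}\,\big(\xbar-A_{\lambda_k}\xbar\big).
\]
Subtract the integrated $u$-equation from the integrated $v$-equation. Now $W_0$ cancels as well, and we obtain
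\begin{equation}\label{eqn:diff:zeromass}
\frac m\gamma\,v+(x-x_0)=(u-x_0)+\frac1\gamma\Big(mv_0-\int_0^th(r)\,dr\Big),
\end{equation}
where
\[
h=\Phi'(x)-\Phi'(u)+\sum_{k\geq1}c_k\big(\xbar-A_{\lambda_k}\xbar\big).
\]
Since $v=(x-x_0)'$, Lemma~\ref{lem:A}(a) shows that $x-x_0$ is $A_{\gamma/m}$ applied to the right-hand side of \eqref{eqn:diff:zeromass}. Subtracting $u-x_0$ and using Lemma~\ref{lem:A}(b), we find
\[
|\xbar(t)|\leq\delta_m+\frac1\gamma\int_0^t|h(r)|\,dr,\qquad
\delta_m:=\big\|A_{\gamma/m}(u-x_0)-(u-x_0)\big\|_T+\frac{m|v_0|}{\gamma}.
\]
The path $u$ does not depend on $m$, so $\delta_m\to0$ by Lemma~\ref{lem:A}(c).

Let $L$ be the maximum of $|\Phi''|$ on $\{|r|\leq\|u\|_T+1\}$. If $\|\xbar\|_t\leq1$, then
\[
|h(r)|\leq\Big(L+2\sum_{k\geq1}c_k\Big)\|\xbar\|_r,\qquad r\leq t .
\]
Thus Lemma~\ref{lem:Gronwall} applies for all small $m$, with the constant $C=(L+2\sum_kc_k)/\gamma$, which is independent of $m$. It gives $\|\xbar\|_T\leq\delta_me^{CT}\to0$. Convergence in probability follows, because it can be tested along sequences.
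\end{proof}

\section{White-noise limit}\label{sec:whitenoise}

In this section we drop the index $\epsilon$ from the solution of \eqref{eqn:Markov}, and write $\eta_k=\lambda_k/\epsilon$ and $y=x-x_0$. Note that $c_k/\epsilon=a_k\eta_k$.

We first eliminate the auxiliary variables. Set $I_k(t)=\sqrt{a_k\eta_k}\int_0^tz_k(r)\,dr$. The integrated $z_k$-equation, multiplied by $\sqrt{a_k/\eta_k}$, reads
\[
\eta_k^{-1}I_k'+I_k=a_ky+\sqrt{2a_k}\,W_k+\sqrt{a_k/\eta_k}\;z_k^0 .
\]
By Lemma~\ref{lem:A}(a), $I_k$ is $A_{\eta_k}$ applied to the right-hand side. Inserting this in the integrated $v$-equation gives the first line below. The second line is the integrated form of \eqref{eqn:whitenoise}.
\begin{align}
mv&=N_\epsilon-\gamma y-\sum_{k\geq1}a_kA_{\eta_k}y-\int_0^t\Phi'(x(r))\,dr,\label{eqn:v}\\
mp&=N_0-(\gamma+\kappa)(u-x_0)-\int_0^t\Phi'(u(r))\,dr.\label{eqn:p}
\end{align}
The forcing terms are
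\begin{align*}
N_\epsilon(t)&=mv_0+\sqrt{2\gamma}\,W_0(t)-\sum_{k\geq1}\sqrt{a_k}\,\Big(\sqrt2\,A_{\eta_k}W_k(t)+\frac{1-e^{-\eta_kt}}{\sqrt{\eta_k}}\,z_k^0\Big),\\
N_0(t)&=mv_0+\sqrt{2\gamma}\,W_0(t)-\sum_{k\geq1}\sqrt{2a_k}\,W_k(t).
\end{align*}
The next lemma shows that these series converge uniformly, and it contains all the probability that we need.

\begin{lemma}\label{lem:noise}
The random variable
\[
M=m|v_0|+\sqrt{2\gamma}\,\|W_0\|_T+\sum_{k\geq1}\sqrt{a_k}\,\Big(\sqrt2\,\|W_k\|_T+\sqrt T\,|z_k^0|\Big)
\]
has finite moments of all orders. On the event $\{M<\infty\}$, we have $\|N_\epsilon\|_T\leq M$ for all $\epsilon>0$, and $\|N_\epsilon-N_0\|_T\to0$ as $\epsilon\to0$.
\end{lemma}

\begin{proof}
The variables $\|W_k\|_T$ have a common law with finite moments of all orders. The first claim therefore follows from \eqref{ineq:ak} and Minkowski's inequality. Since $1-e^{-r}\leq\min\{1,\sqrt r\}$ for $r\geq0$,
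\[
0\leq\frac{1-e^{-\eta_kt}}{\sqrt{\eta_k}}\leq\min\Big\{\sqrt{\epsilon/\lambda_k},\,\sqrt T\Big\},\qquad 0\leq t\leq T .
\]
Together with Lemma~\ref{lem:A}(b), this shows that the $k$-th term of $N_\epsilon$ is bounded by the $k$-th term of $M$. Together with Lemma~\ref{lem:A}(c), it shows that this term converges uniformly to the $k$-th term of $N_0$. Dominated convergence for series finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:whitenoise}]
Fix a sequence $\epsilon\to0$ and a sample point at which $M<\infty$ and all the equations hold. Put $\xbar=x-u$ and $\vbar=v-p$, so that
\begin{equation}\label{ineq:xbar}
\|\xbar\|_t\leq\int_0^t\|\vbar\|_r\,dr .
\end{equation}
Subtracting \eqref{eqn:p} from \eqref{eqn:v} and using $y=\xbar+(u-x_0)$, we get
\[
m\vbar=\rho_\epsilon-\gamma\xbar-\sum_{k\geq1}a_kA_{\eta_k}\xbar-\int_0^t\big[\Phi'(x(r))-\Phi'(u(r))\big]dr,
\]
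where
\[
\rho_\epsilon=N_\epsilon-N_0+\sum_{k\geq1}a_k\big[(u-x_0)-A_{\eta_k}(u-x_0)\big].
\]
Each bracket in the last sum is bounded by $2\|u-x_0\|_T$ and tends to zero uniformly, by Lemma~\ref{lem:A}. Since $\sum_ka_k<\infty$, this and Lemma~\ref{lem:noise} give $\|\rho_\epsilon\|_T\to0$.

Let $L$ be the maximum of $|\Phi''|$ on $\{|r|\leq\|u\|_T+T\}$. If $\|\vbar\|_t\leq1$, then $\|\xbar\|_t\leq T$, and so
\[
m|\vbar(t)|\leq\|\rho_\epsilon\|_T+(\gamma+\kappa+LT)\,\|\xbar\|_t .
\]
In view of \eqref{ineq:xbar}, Lemma~\ref{lem:Gronwall} applies to $\vbar$ for all small $\epsilon$, with $\delta=\|\rho_\epsilon\|_T/m$ and $C=(\gamma+\kappa+LT)/m$. Hence $\|\vbar\|_T\to0$, and then $\|\xbar\|_T\leq T\|\vbar\|_T\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lq}]
We bound the velocity by a power of $M$. Below, $C$ denotes deterministic constants independent of $\epsilon$.

Let $w=v-N_\epsilon/m$. Since $y(0)=0$ and $y'=v$, we have $(A_\eta y)'=A_\eta v$. By \eqref{eqn:v}, $w$ is therefore continuously differentiable, with $w(0)=0$ and
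\[
mw'=-\gamma v-\sum_{k\geq1}a_kA_{\eta_k}v-\Phi'(x).
\]
The ordinary chain rule, applied to $E=\frac m2w^2+\Phi(x)\geq0$, gives
\[
E'=-w\Big(\gamma v+\sum_{k\geq1}a_kA_{\eta_k}v\Big)+\Phi'(x)\frac{N_\epsilon}{m}.
\]
We have $\|v\|_t\leq\|w\|_t+M/m$ and $\|w\|_t^2\leq2\|E\|_t/m$. Using Lemma~\ref{lem:A}(b) for the first term and Assumption~\ref{cond:growth} for the second, we obtain
\begin{align*}
E'(t)&\leq(\gamma+\kappa)\|w\|_t\Big(\|w\|_t+\frac Mm\Big)+c\Big(E(t)+\Big(\frac Mm\Big)^n+1\Big)\\
&\leq C\|E\|_t+C(1+M)^{n+2}.
\end{align*}
Since $E(0)=\Phi(x_0)$, integrating and applying Gronwall's inequality to $t\mapsto\|E\|_t$ yields $\|E\|_T\leq C(1+M)^{n+2}$. Consequently
\[
\|v\|_T\leq C(1+M)^{1+n/2}\qquad\text{almost surely}.
\]
By Theorem~\ref{thm:whitenoise} the limit $p$ obeys the same bound, and $\|x-u\|_T\leq T\|v-p\|_T$. The bound has finite moments of all orders by Lemma~\ref{lem:noise}. The result now follows from Theorem~\ref{thm:whitenoise} and dominated convergence along an arbitrary sequence $\epsilon\to0$.
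\end{proof}

\section{Discussion}\label{sec:discussion}

Once the solutions are given, the proofs use little of the model. Theorems~\ref{thm:zeromass} and~\ref{thm:whitenoise} need from the potential only that $\Phi'$ is locally Lipschitz. Apart from giving meaning to the equations, the kernel enters through $\sum_kc_k<\infty$ in the first limit and through \eqref{ineq:ak} in the second.

The method does rely on the noise being additive and the friction constant, since this is what makes the noise cancel in \eqref{eqn:diff:zeromass}. It also leaves aside the two questions raised at the end of \cite{nguyen}. When $\alpha\leq1$ the effective friction $\kappa$ is infinite, and the constants in Section~\ref{sec:whitenoise} are not uniform as $m\to0$, so we make no claim about a joint limit.

\appendix

\section{Well-posedness}\label{sec:wellposed}

The theorems above concern given solutions, and their proofs do not use this appendix. Existence and uniqueness are established for \eqref{eqn:Markov} in \cite{ghmn} and sketched for the limiting systems in \cite{nguyen}. We include one argument for all three. For \eqref{eqn:zeromass} we use the scale function from Feller's test for explosions \cite[Section 5.5]{ks} instead of the potential, because Assumption~\ref{cond:Phi} gives no control of $\Phi''$.

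\begin{proposition}
Under Assumptions~\ref{cond:Phi} and~\ref{cond:param}, systems \eqref{eqn:Markov} and \eqref{eqn:zeromass} have unique solutions on $[0,\infty)$. Under (D), so does \eqref{eqn:whitenoise}.
\end{proposition}

\begin{proof}
By \eqref{ineq:ck} and $\lambda_k\leq1$, the drift of each system is a bounded linear map of its phase space plus the locally Lipschitz term containing $\Phi'$. The noise is additive. It has continuous paths in the phase space, because $\E\sum_kk^{-2s}\|W_k\|_T^2<\infty$ and, for \eqref{eqn:whitenoise}, because of \eqref{ineq:ak}. Picard iteration gives a unique adapted solution $X$ on a maximal interval $[0,\tau)$, and $X$ is unbounded on this interval if $\tau<\infty$.

For \eqref{eqn:Markov}, \eqref{eqn:zeromass} and \eqref{eqn:whitenoise} respectively, let $(Y,b)$ be
\[
\Big(v,\,-\sum_{k\geq1}\sqrt{c_k/\epsilon}\,z_k\Big),\qquad
\Big(u,\,-\sum_{k\geq1}\sqrt{c_k}\,(f_k+\sqrt{c_k}\,u)\Big),\qquad (p,0).
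\]
The coordinates other than $Y$ solve a linear equation forced by $Y$ and the noise. By Gronwall's inequality, there is an almost surely finite random variable $\Xi$ such that
\begin{equation}\label{ineq:b}
\|X(t)\|+|b(t)|\leq\Xi\,(1+\|Y\|_t),\qquad t<\tau\wedge T .
\end{equation}
We claim that in each case there are a continuous process $G\geq0$ and a continuous local martingale $\M$ on $[0,\tau)$, with $\M(0)=0$, such that
\begin{equation}\label{ineq:G}
Y^2\leq C(1+G),\qquad dG\leq C(1+b^2)\,dt+d\M-\tfrac14\,d\la\M\ra .
\end{equation}

For \eqref{eqn:Markov}, take $G=\frac m2v^2+\Phi(x)$. It\^o's formula gives
\[
dG=\Big(-\gamma v^2+bv+\frac\gamma m\Big)dt+d\M,\qquad d\M=\sqrt{2\gamma}\,v\,dW_0,
\]
and \eqref{ineq:G} follows from $bv\leq\frac\gamma2v^2+\frac1{2\gamma}b^2$. The same computation, with $\gamma+\kappa$ in place of $\gamma$, covers \eqref{eqn:whitenoise}, whose noise is $\sqrt{2(\gamma+\kappa)}$ times a standard Brownian motion.

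For \eqref{eqn:zeromass}, let $S(x)=\int_0^xe^{\Phi(r)}dr$, so that $|S(x)|\geq|x|$ and $S''=\Phi'S'$. Choose a smooth $g\geq0$ equal to $\log|S|$ for $|x|\geq2$. In that region,
\[
g''-\Phi'g'=-(g')^2,\qquad g(x)\geq\min_{|x|-1\leq|r|\leq|x|}\Phi(r)\geq\frac{(|x|-1)^2}{c}-1 .
\]
Hence $g''-\Phi'g'\leq C-(g')^2$ and $x^2\leq C(1+g(x))$ on all of $\rbb$. For $G=g(u)$, It\^o's formula gives
\[
dG=\frac1\gamma\big(g''-\Phi'g'+bg'\big)(u)\,dt+d\M,\qquad d\M=\sqrt{2/\gamma}\;g'(u)\,dW_0,
\]
and \eqref{ineq:G} follows from $bg'\leq\frac12b^2+\frac12(g')^2$. This proves the claim.

The process $\exp\big(\frac12\M-\frac18\la\M\ra\big)$ is a positive local martingale started at $1$. After localization, the maximal inequality gives
\[
\Pb\Big\{\sup_{t<\tau}\big(\M(t)-\tfrac14\la\M\ra(t)\big)>R\Big\}\leq e^{-R/2},\qquad R>0,
\]
so this supremum is almost surely finite. Combining \eqref{ineq:b} and \eqref{ineq:G}, we get
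\[
\|G\|_t\leq\Xi'\Big(1+\int_0^t\|G\|_r\,dr\Big),\qquad t<\tau\wedge T,
\]
with $\Xi'$ almost surely finite. By Gronwall's inequality $G$ is bounded on $[0,\tau\wedge T)$, and hence so are $Y$ and $X$. Thus $\tau>T$ almost surely, for every $T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bdn}
E.~Baker, M.~H. Duong, and H.~D. Nguyen.
Asymptotic analysis for the generalized relativistic Langevin equation.
arXiv:2603.15088, 2026.

\bibitem{blount}
D.~Blount.
Comparison of stochastic and deterministic models of a linear chemical reaction with diffusion.
\emph{Ann. Probab.}, 19:1440--1462, 1991.

\bibitem{doss}
H.~Doss.
Liens entre \'equations diff\'erentielles stochastiques et ordinaires.
\emph{Ann. Inst. H. Poincar\'e Sect. B}, 13:99--125, 1977.

\bibitem{dn}
M.~H. Duong and H.~D. Nguyen.
Asymptotic analysis for the generalized Langevin equation with singular potentials.
\emph{J. Nonlinear Sci.}, 34(4), 2024. arXiv:2305.03637.

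\bibitem{freidlin}
M.~Freidlin.
Some remarks on the Smoluchowski--Kramers approximation.
\emph{J. Stat. Phys.}, 117:617--634, 2004.

\bibitem{ghmn}
N.~E. Glatt-Holtz, D.~P. Herzog, S.~A. McKinley, and H.~D. Nguyen.
The generalized Langevin equation with power-law memory in a nonlinear potential well.
\emph{Nonlinearity}, 33:2820--2852, 2020. arXiv:1804.00202.

\bibitem{hhv}
D.~P. Herzog, S.~Hottovy, and G.~Volpe.
The small-mass limit for Langevin dynamics with unbounded coefficients and positive friction.
\emph{J. Stat. Phys.}, 163:659--673, 2016.

\bibitem{hmvw}
S.~Hottovy, A.~McDaniel, G.~Volpe, and J.~Wehr.
The Smoluchowski--Kramers limit of stochastic differential equations with arbitrary state-dependent friction.
\emph{Comm. Math. Phys.}, 336:1259--1283, 2015.

\bibitem{ks}
I.~Karatzas and S.~E. Shreve.
\emph{Brownian Motion and Stochastic Calculus}.
Springer, second edition, 1991.

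\bibitem{kubo}
R.~Kubo.
The fluctuation-dissipation theorem.
\emph{Rep. Prog. Phys.}, 29:255--284, 1966.

\bibitem{lwl}
S.~H. Lim, J.~Wehr, and M.~Lewenstein.
Homogenization for generalized Langevin equations with applications to anomalous diffusion.
\emph{Ann. Henri Poincar\'e}, 21:1813--1871, 2020.

\bibitem{nelson}
E.~Nelson.
\emph{Dynamical Theories of Brownian Motion}.
Princeton University Press, 1967.

\bibitem{nguyen}
H.~D. Nguyen.
The small-mass limit and white-noise limit of an infinite dimensional generalized Langevin equation.
\emph{J. Stat. Phys.}, 173:411--437, 2018. arXiv:1804.09682.

\bibitem{op}
M.~Ottobre and G.~A. Pavliotis.
Asymptotic analysis for the generalized Langevin equation.
\emph{Nonlinearity}, 24:1629--1653, 2011.

\bibitem{shiwang}
C.~Shi and W.~Wang.
Small mass limit and diffusion approximation for a generalized Langevin equation with infinite number degrees of freedom.
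\emph{J. Differential Equations}, 286:645--675, 2021.

\bibitem{sussmann}
H.~J. Sussmann.
On the gap between deterministic and stochastic ordinary differential equations.
\emph{Ann. Probab.}, 6:19--41, 1978.

\end{thebibliography}

\end{document}
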